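\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb F}
\newcommand{\filt}{\mathcal F}
\newcommand{\diagram}{\mathcal D}
\DeclareMathOperator{\CKh}{CKh}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[The annular refinement of the transverse element, by hand]{The annular refinement of the transverse element in Khovanov homology, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubbard and Saltz proved that their refinement $\kappa$ of Plamenevskaya's transverse element is a braid conjugacy class invariant which can increase by $2$ under positive stabilization. Their proof of the increase is a computer calculation. We give a short, self-contained proof of the whole theorem that needs no computer. The example is a twisted $2$-cable of the braid $\sigma_1$, and two Reidemeister moves take the place of the calculation. The same argument shows that $\kappa$ takes arbitrarily large finite values on the braids representing a single transverse unknot.
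\end{abstract}

\maketitle

\section{Introduction}

Let $\beta$ be an $n$-strand braid with closure $\bar\beta$, and let $\CKh(\bar\beta)$ be its Khovanov complex over $\bF=\mathbb Z/2\mathbb Z$. Labeling every circle of the braidlike resolution by $v_-$ gives a cycle $\psi(\bar\beta)$, whose homology class is Plamenevskaya's invariant of the transverse link $\bar\beta$ \cite{Pl}. The braid axis determines a filtration $\filt_i$ of $\CKh(\bar\beta)$ \cite{APS,Ro}. Hubbard and Saltz \cite{HS} record the level of this filtration at which $\psi$ becomes a boundary.

\begin{Def}[\cite{HS}]\label{def:kappa}
For a word $\beta$ in the Artin generators of $B_n$ and their inverses, put
\[ \kappa(\beta)=n+\min\{i:\psi(\bar\beta)\in d(\filt_i)\}, \]
where $\min\emptyset=\infty$.
\end{Def}

The purpose of this note is to give a simpler proof of their main result.

\begin{Thm}[{\cite[Theorem 2]{HS}}]\label{thm:main}
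The value $\kappa(\beta)$ depends only on the conjugacy class of $\beta$ in $B_n$. A positive stabilization can raise it by $2$, so $\kappa$ is not an invariant of transverse links.
\end{Thm}

In \cite{HS}, invariance is deduced from the explicit Reidemeister chain maps and Plamenevskaya's calculation of their effect on $\psi$. The increase is established by running a program on an $11$-crossing $4$-braid and its $12$-crossing stabilizations. We know of no earlier proof that avoids the computer. Our example is the following.

\begin{Prop}\label{prop:example}
The braid $\alpha=\sigma_2\sigma_1^{-3}\sigma_2\sigma_1\in B_3$ has $\kappa(\alpha)=2$, and its positive stabilization has $\kappa(\alpha\sigma_3)=4$.
\end{Prop}

The reason is visible in the diagrams. The braid $\alpha$ is conjugate to $\sigma_1^{-1}\sigma_2$, for which a single generator kills $\psi$. The braid $\alpha\sigma_3$ is conjugate to $\sigma_1^{-3}\cdot\sigma_2\sigma_1\sigma_3\sigma_2$, a $2$-cable of $\sigma_1$ with three negative half twists. If any of these half twists is resolved into a pair of turnbacks, the cable retracts and no longer winds around the axis. So the negative levels of the filtration have the same homology as for the positive braid $\sigma_2\sigma_1\sigma_3\sigma_2$, and $\psi$ survives in them.

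The argument is the same on any number of strands, which gives more than the theorem asks for.

\begin{Cor}\label{cor:unbounded}
There are braids $\beta_n\in B_n$, $n\ge3$, all representing the same transverse unknot, with $n-1\le\kappa(\beta_n)<\infty$.
\end{Cor}

What is new here is the family of examples and the lower bound in Proposition \ref{prop:lower}. The other ingredients are known, and we prove them so that no work is left to the references. Invariance of the annular complex is due to Asaeda, Przytycki, and Sikora \cite{APS} and Roberts \cite{Ro}; we obtain it by the cancellation method of Khovanov \cite{Kh} and Bar-Natan \cite{BN}. We never have to follow $\psi$ through a Reidemeister 2 or 3 map, because $\psi$ spans the lowest filtration level, a fact recorded in \cite{Ro,HS}. Lemma \ref{lem:stab} and its proof come from \cite[Section 4.3]{HS}, and the generator that kills $\psi$ for $\sigma_1^{-1}\sigma_2$ comes from \cite{Pl}. Resolving twists and pulling the resulting turnbacks through a braid is a standard device, which Hubbard and Lee \cite{HL} used to study the stability of $\psi$ under twisting.

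There are close parallels in Floer homology. Ozsv\'ath and Szab\'o \cite{OS} likewise characterize their contact class by the lowest level of a filtration, and Baldwin and Vela-Vick \cite{BVV} define an analogue $b$ of $\kappa$ for fibered knots. Truong \cite{Tr} has recently shown, using cabling results for knot Floer homology, that $b$ takes arbitrarily large finite values on cables.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the $\bF$-algebra with basis $v_+,v_-$ in which $v_+$ is the unit and $v_-^2=0$. For a link diagram $\diagram$, the complex $\CKh(\diagram)$ has a summand for each complete resolution, with one tensor factor $V$ for each circle. The differential $d$ is the sum of the saddle maps which change one $0$-resolution to a $1$-resolution. A merge acts by multiplication, and a split acts by
\[ v_+\mapsto v_+\otimes v_-+v_-\otimes v_+,\qquad v_-\mapsto v_-\otimes v_-. \]
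Both commute with multiplication by $v_-$ on the circle through a given point $p$, so that multiplication is a chain map $x_p$. We will not need orientations or the homological and quantum gradings, and we write $H=\ker d/\operatorname{im}d$.

Suppose that $\diagram$ lies in an annulus. A circle is \emph{trivial} if it bounds a disk there. The degree $k$ of a generator is the number of non-trivial circles labeled $v_+$ minus the number labeled $v_-$. By the formulas above, no saddle map increases $k$ (see \cite{Ro}), so the generators with $k\le i$ span a subcomplex $\filt_i$.

Write $e_i$ for the crossingless tangle with a pair of turnbacks on strands $i$ and $i+1$. The $0$- and $1$-resolutions of $\sigma_i$ are the identity tangle and $e_i$ respectively; for $\sigma_i^{-1}$ the order is reversed. A radial segment of the annulus that avoids the crossings meets each resolution of a closed $n$-braid in $n$ points, so $k\equiv n\pmod 2$. If a resolution contains some $e_i$, then the radial segment between its two turnbacks meets the resolution in $n-2$ points, so at most $n-2$ circles are non-trivial. It follows that
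\begin{equation}\label{eq:bottom}
\filt_{-n}=\bF\cdot\psi,\qquad \filt_i=0\ \text{ for } i<-n.
\end{equation}
In particular $d\psi=0$, and $\kappa$ is either a positive even integer or $\infty$.

The positive stabilization of $\beta\in B_n$ is $\beta\sigma_n\in B_{n+1}$. The only fact we need from contact geometry is that conjugation and positive stabilization preserve the transverse isotopy class of the closure \cite{OrSh,Wr}.

\section{Invariance of $\kappa$}\label{sec:invariance}

For filtered complexes, write $X\simeq X'$ if $X$ and $X'$ are connected by a zigzag of filtered chain maps which induce isomorphisms on every $H(\filt_i)$. Say that a filtered complex \emph{cancels} if it is the cone of an isomorphism of filtered complexes; each of its levels is then acyclic. Give subcomplexes and quotients the induced filtrations. For a subcomplex $Y\subset X$, the exact sequences $0\to\filt_iY\to\filt_iX\to\filt_i(X/Y)\to0$ show that $X\simeq X/Y$ if $Y$ cancels, and that $X\simeq Y$ if $X/Y$ cancels.

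\begin{Lem}\label{lem:moves}
Suppose that $\diagram$ and $\diagram'$ differ, inside a disk in the annulus, by a Reidemeister 2 move or by the move $\sigma_i\sigma_{i+1}\sigma_i\leftrightarrow\sigma_{i+1}\sigma_i\sigma_{i+1}$. Then $\CKh(\diagram)\simeq\CKh(\diagram')$.
\end{Lem}

\begin{proof}
Write $[T]$ for the complex of the diagram obtained by filling the disk with a tangle $T$, and put $e=e_i$ and $f=e_{i+1}$. The tangle $ee$ is $e$ together with a trivial circle. Splitting by the label of this circle gives $[ee]=[ee]^+\oplus[ee]^-$, and each summand is a copy of the filtered complex $[e]$. Merging the circle into a strand is the identity on $[ee]^+$. The $[ee]^-$ component of the map which splits it off is also the identity.

As an unoriented tangle, the bigon of any Reidemeister 2 move is $\sigma_i\sigma_i^{-1}$ in suitable coordinates on the disk. Its complex is
\[ [e]_{00}\longrightarrow[1]_{01}\oplus[ee]_{10}\longrightarrow[e]_{11}, \]
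where subscripts record the resolutions. The subcomplex $[ee]^+\to[e]_{11}$ cancels, so we divide by it. In the result $[1]$ is a subcomplex whose quotient $[e]_{00}\to[ee]^-$ cancels. Hence $[\sigma_i\sigma_i^{-1}]\simeq[1]$.

The complex $[\sigma_i\sigma_{i+1}\sigma_i]$ is
\[ [1]\longrightarrow[e]_{100}\oplus[f]_{010}\oplus[e]_{001}\longrightarrow[ef]\oplus[ee]\oplus[fe]\longrightarrow[efe]. \]
The saddle $ee\to efe$ merges the circle into the third strand, so the subcomplex $[ee]^+\to[efe]$ cancels, and we divide by it. Now $[1]$ maps to the two copies of $[e]$ by the same saddle, and both copies map to $[ee]^-$ by the identity. Therefore the diagonal of $[e]_{100}\oplus[e]_{001}$ spans a subcomplex together with $[1]$, $[f]$, $[ef]$, and $[fe]$. The quotient is $([e]\oplus[e])/\text{diagonal}\to[ee]^-$, which cancels. The subcomplex is
\[ [1]\longrightarrow[e]\oplus[f]\longrightarrow[ef]\oplus[fe], \]
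where each of the six components is the saddle inserting the missing letter. This description is symmetric in $e$ and $f$, so $[\sigma_{i+1}\sigma_i\sigma_{i+1}]$ reduces to the same filtered complex.
\end{proof}

\begin{Prop}\label{prop:invariance}
Words representing conjugate elements of $B_n$ have the same $\kappa$.
\end{Prop}

\begin{proof}
By \eqref{eq:bottom}, $\kappa-n$ is the least $i\ge-n$ for which inclusion induces the zero map $H(\filt_{-n})\to H(\filt_i)$. This number is preserved by $\simeq$. Two words for conjugate braids are related by the moves of Lemma \ref{lem:moves}, cyclic permutations, and exchanges of distant letters. The last two change the closure only by an isotopy of the annulus.
\end{proof}

\section{Examples and properties of $\kappa$}\label{sec:examples}

\subsection{Main example}

For $n\ge3$, consider the positive word
\[ P_n=(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{n-1}\sigma_{n-2})\in B_n, \]
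which carries the first two strands side by side across all the others. Theorem \ref{thm:main} uses only $P_4=\sigma_2\sigma_1\sigma_3\sigma_2$.

\begin{Prop}\label{prop:lower}
For every $r\ge0$ we have $\kappa(\sigma_1^{-r}P_n)\ge n-1$.
\end{Prop}

\begin{proof}
Let $X$ be the complex of the closure. We must show that $[\psi]\ne0$ in $H(\filt_{-2}X)$. For $u\in\{0,1\}^r$, let $\diagram_u$ be the diagram obtained by resolving the $r$ negative crossings according to $u$. Then $Y=\CKh(\diagram_{1\cdots1})=\CKh(\bar P_n)$ is a subcomplex of $X$ containing $\psi$. Since $P_n$ is positive, $\psi$ lies in its all-$0$ resolution, at which no edge of its cube ends. So $[\psi]\neq0$ in $H(\filt_{-2}Y)$, and it suffices to show that $\filt_{-2}(X/Y)$ is acyclic.

Every other $\diagram_u$ is the closure of $e_1^jP_n$ for some $j\ge1$. In the tangle $e_i\sigma_{i+1}\sigma_i$, one strand crosses both legs of a turnback on the same side, so a Reidemeister 2 move changes it to $e_ie_{i+1}$. Doing this for $i=1,\dots,n-2$ gives
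\[ e_1^j(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots\ \rightsquigarrow\ e_1^je_2(\sigma_3\sigma_2)\cdots\ \rightsquigarrow\ \cdots\ \rightsquigarrow\ e_1^je_2\cdots e_{n-1}. \]
The closure of the last tangle has no crossings. It consists of $j-1$ trivial circles and one further circle, the band sum of the $n$ strands. All of its generators therefore have $k\ge-1$. By Lemma \ref{lem:moves}, $\filt_{-2}\CKh(\diagram_u)$ is acyclic.

Filter $\filt_{-2}(X/Y)$ by the number of $1$'s in $u$. The successive quotients are direct sums of these acyclic complexes, so $\filt_{-2}(X/Y)$ is acyclic.
\end{proof}

\subsection{Positive stabilization}

\begin{Lem}\label{lem:stab}
For $\beta\in B_n$ we have $\kappa(\beta\sigma_n)\le\kappa(\beta)+2$.
\end{Lem}

\begin{proof}
The $0$-resolution of the new crossing is $\bar\beta$ together with a disjoint non-trivial circle, so its complex is $\CKh(\bar\beta)\otimes V$. The saddle at the new crossing merges this circle into $\bar\beta$ at a point $p$. Put
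\[ \rho(z)=z\otimes v_-+x_pz\otimes v_+. \]
That saddle sends $\rho(z)$ to $x_pz+x_pz=0$, so $\rho$ is a chain map $\CKh(\bar\beta)\to\CKh(\overline{\beta\sigma_n})$. It takes $\psi$ to $\psi$ because $x_p\psi=0$, and it takes $\filt_i$ into $\filt_{i+1}$ because $x_p$ does not increase $k$. The minimum in Definition \ref{def:kappa} thus grows by at most $1$, while $n$ grows by $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Write $\sim$ for conjugacy, which preserves $\kappa$ by Proposition \ref{prop:invariance}. We have
\[ \alpha\sim\sigma_1^{-3}\sigma_2\sigma_1\sigma_2=\sigma_1^{-2}\sigma_2\sigma_1\sim\sigma_1^{-1}\sigma_2. \]
The all-$0$ resolution of the closure of $\sigma_1^{-1}\sigma_2$ has one trivial and one non-trivial circle. Let $y$ be the generator labeling both by $v_-$, so that $k(y)=-1$. The saddle at $\sigma_1^{-1}$ is a split and sends $y$ to $\psi$. The saddle at $\sigma_2$ is a merge and sends $y$ to $0$. Hence $dy=\psi$ and $\kappa(\alpha)=2$.

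Moving the first letter of $\alpha\sigma_3$ to the end gives $\sigma_1^{-3}P_4$. Proposition \ref{prop:lower} and Lemma \ref{lem:stab} now give $3\le\kappa(\alpha\sigma_3)\le4$. Since $\kappa$ is even, $\kappa(\alpha\sigma_3)=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:invariance} and \ref{prop:example}, and recall that the closures of $\alpha$ and $\alpha\sigma_3$ are transversely isotopic.
\end{proof}

\subsection{Other consequences}

\begin{proof}[Proof of Corollary \ref{cor:unbounded}]
Put $\beta_n=\sigma_1^{1-n}P_n$. The lower bound is Proposition \ref{prop:lower}. The braid relation $\sigma_i(\sigma_{i+1}\sigma_i)=(\sigma_{i+1}\sigma_i)\sigma_{i+1}$ gives $\sigma_1P_n=P_n\sigma_{n-1}$, and so
\[ \beta_{n+1}=\sigma_1^{-n}P_n\sigma_n\sigma_{n-1}=\beta_n\sigma_{n-1}^{-1}\sigma_n\sigma_{n-1}\sim(\sigma_{n-1}\beta_n\sigma_{n-1}^{-1})\,\sigma_n. \]
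Thus every $\beta_n$ is obtained from $\beta_3\sim\sigma_1^{-1}\sigma_2$ by conjugations and positive stabilizations. The closures are therefore all the same transverse unknot, and $\kappa(\beta_n)$ is finite by Proposition \ref{prop:invariance} and Lemma \ref{lem:stab}.
\end{proof}

Finally, consider the spectral sequence of the filtration $\filt_i$, which runs from annular Khovanov homology to Khovanov homology. In the lowest filtration degree its $s$-th page is $\filt_{-n}/(\filt_{-n}\cap d\filt_{s-1-n})$. So when $\kappa$ is finite, the differential on page $\kappa$ is non-zero. Hubbard and Saltz used this observation and their computer calculations to show that the spectral sequence need not collapse at $E^3$ \cite[Section 4.4]{HS}. By Corollary \ref{cor:unbounded}, it can have non-zero differentials on arbitrarily late pages, even for closed braids that are unknotted in $S^3$.

\end{document}
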